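\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\def \RR {\mathbb{R}}
\def \Rd {{\RR^d}}
\def \cA {\mathcal{A}}

\title{Optimal estimates for Schr\"odinger perturbations of transition
densities\footnote{2020 MS Classification: 47A55, 60J35, 35K08. Keywords:
perturbation series, Khasminskii's lemma, sharp constants.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tilde p=p+p_1+p_2+\ldots$ be the Schr\"odinger perturbation of a
transition density $p$ by a function $q\ge0$, and suppose that
$p_1\le[\eta+\beta(t-s)]p$. The known general estimates of $\tilde p/p$ require
$\eta<1$. We show that $\eta<2$ suffices, and that then
$$
\tilde p\le (1-\eta/2)^{-2}\exp\Big(\frac{\beta(t-s)}{1-\eta/2}\Big)\,p\,.
$$
The bound is the best possible for all $\eta$, $\beta$ and $t-s$, and
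comparability may fail for $\eta=2$. Both facts are already seen for
time-independent perturbations of the Laplacian in $\RR^3$. The estimate extends
to forward kernel densities perturbed by measures.
\end{abstract}

\section{Main results and overview}\label{sec:intro}

For $d\ge1$ and $x,y\in\Rd$ put
$$
g(s,x,t,y)=\big(4\pi(t-s)\big)^{-d/2}\exp\Big(-\frac{|y-x|^2}{4(t-s)}\Big)\,,
\quad s<t\,,
$$
and $g=0$ for $s\ge t$. A Borel function $q:\RR\times\Rd\to[0,\infty)$ gives
rise to the perturbation series $\tilde g=\sum_{n\ge0}g_n$, where $g_0=g$ and
\begin{equation}\label{eq:gn}
g_n(s,x,t,y)=\int_s^t\int_\Rd g_{n-1}(s,x,u,z)\,q(u,z)\,g(u,z,t,y)\,dzdu\,.
\end{equation}
We ask how large $\tilde g/g$ can be if, for given numbers $\eta,\beta\ge0$,
\begin{equation}\label{con:g}
g_1(s,x,t,y)\le[\eta+\beta(t-s)]\,g(s,x,t,y)\,,\qquad s<t,\ x,y\in\Rd\,.
\end{equation}

\begin{thm}\label{th:gauss}
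{\rm(a)} If \eqref{con:g} holds with $\eta<2$, then $\tilde g$ is a transition
density,
\begin{equation}\label{eq:fs}
\int_s^\infty\int_\Rd\tilde g(s,x,t,y)\,
\big[\partial_t+\Delta_y+q(t,y)\big]\phi(t,y)\,dydt=-\phi(s,x)
\end{equation}
for $\phi\in C_c^\infty(\RR\times\Rd)$, and for all $s<t$ and $x,y\in\Rd$,
\begin{equation}\label{eq:main}
\frac{\tilde g(s,x,t,y)}{g(s,x,t,y)}\le
\frac1{(1-\eta/2)^2}\exp\Big(\frac{\beta(t-s)}{1-\eta/2}\Big)\,.
\end{equation}

{\rm(b)} Let $d\ge3$, $0\le\eta<2$, $\beta\ge0$ and $s<t$. The right-hand side
of \eqref{eq:main} is the supremum of the left-hand side over $x,y\in\Rd$ and
bounded time-independent $q\ge0$ satisfying \eqref{con:g}.

{\rm(c)} Let $d\ge3$. There is a locally bounded time-independent $q\ge0$ such
that $g_1\le2g$, but $\sup_x\tilde g(s,x,t,x)/g(s,x,t,x)=\infty$ for all $s<t$.
\end{thm}

Condition \eqref{con:g} was introduced, for general transition densities, by
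Bogdan, Hansen and Jakubowski \cite{BHJ}; see also Zhang \cite{Z} for a related
Gaussian condition. For $\eta<1$, \cite[Theorem~3]{BHJ} bounds $\tilde g/g$ by
$(1-\eta)^{-1}\exp[\beta(t-s)/(1-\eta)]$. Jakubowski \cite{J} lowered this to
\begin{equation}\label{eq:old}
(1-\eta)^{-1-\beta(t-s)/\eta}\,,\qquad 0<\eta<1\,,
\end{equation}
and he allowed any superadditive function in place of $\beta(t-s)$. Bogdan,
Jakubowski and Sydor \cite{BJS} gave a short proof of \eqref{eq:old} and
extended it to forward kernels. To our knowledge \eqref{eq:old} has remained the
best general estimate, and the restriction $\eta<1$ also appears in
\cite{BHJ2} and \cite[Lemma~1.2]{BDS}. Theorem~\ref{th:gauss} doubles the range
of $\eta$. For $0<\eta<1$ it strictly improves both the constant and the
exponential rate in \eqref{eq:old}, because
$$
(1-\eta/2)^2>1-\eta\qquad\mbox{and}\qquad
\frac1{1-\eta/2}=\sum_{k\ge0}\frac{\eta^k}{2^k}
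<\sum_{k\ge0}\frac{\eta^k}{k+1}=\frac1\eta\log\frac1{1-\eta}\,.
$$

For time-independent perturbations $V$ of the Laplacian, Liskevich and Semenov
\cite{LS} and Milman and Semenov \cite{MS} proved comparability by other means,
using resolvents with constant drift; see \cite{BDS} for a survey. In particular,
for $d=3$ and $V\ge0$ it is known that $\|\Delta^{-1}V\|_\infty<1$ suffices. In
that case $\sup g_1/g=2\|\Delta^{-1}V\|_\infty$, by \eqref{eq:S} below, so the
threshold $2$ is implicit in their work for this special situation. Our estimate
makes no use of the form of $g$, of its symmetry, or of homogeneity in time.

We turn to the general setting of \cite{BHJ}. Let $X$ be a measurable space with
a $\sigma$-finite measure $dz$. All functions below are assumed measurable. A
\emph{transition density} is a function $p(s,x,t,y)$ on $(\RR\times X)^2$ which
vanishes for $s\ge t$, is positive and finite for $s<t$, and satisfies the
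Chapman-Kolmogorov equation
$$
\int_Xp(s,x,u,z)p(u,z,t,y)\,dz=p(s,x,t,y)\,,\qquad s<u<t\,.
$$
Two transition densities are \emph{comparable locally in time} if for each $h>0$
their ratio is bounded away from $0$ and $\infty$ on $\{0<t-s\le h\}$. For
$q\ge0$ and $s<t$ we write
$$
S_q(s,x,t,y)=\int_s^t\int_X\frac{p(s,x,u,z)p(u,z,t,y)}{p(s,x,t,y)}\,q(u,z)\,dzdu\,,
$$
and we let $\eta^*(q)=\lim_{h\to0^+}\sup\{S_q(s,x,t,y):0<t-s\le h,\ x,y\in X\}$.
By \cite[Lemma~5]{BHJ}, for each $\eta>\eta^*(q)$ there is $\beta\ge0$ such that
$S_q\le\eta+\beta(t-s)$ for all $s<t$. As usual, $q_\pm=\max(\pm q,0)$.

\begin{thm}\label{th:gen}
Let $q:\RR\times X\to\RR$ satisfy $\eta^*(q_+)<2$ and $\eta^*(q_-)<\infty$.
Exactly one transition density $\tilde p$ is comparable with $p$ locally in time
and solves
\begin{equation}\label{eq:df}
\tilde p(s,x,t,y)=p(s,x,t,y)+\int_s^t\int_Xp(s,x,u,z)q(u,z)\tilde p(u,z,t,y)\,dzdu\,.
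\end{equation}
If $\eta<2$ and $S_{q_+}\le\eta+\beta(t-s)$ for all $s<t$, then
\begin{equation}\label{eq:two}
\exp(-S_{q_-})\le\frac{\tilde p}{p}\le
\frac1{(1-\eta/2)^2}\exp\Big(\frac{\beta(t-s)}{1-\eta/2}\Big)\,.
\end{equation}
If $\eta<2$ and $S_{q_+}\le\eta$ whenever $0<t-s\le h$, then for all $s<t$,
\begin{equation}\label{eq:ceil}
\tilde p/p\le(1-\eta/2)^{-2\lceil(t-s)/h\rceil}\,.
\end{equation}
\end{thm}

In \cite[Theorem~2]{BHJ} the assumption is $\eta^*(|q|)<1$. The new part of
Theorem~\ref{th:gen} concerns $q_+$. That $q_-$ need only be relatively bounded,
and the lower bound in \eqref{eq:two}, were indicated in \cite[Section~6]{BHJ};
see also \cite[Lemma~1.2]{BDS}. The number $2$ and both upper bounds are optimal
in the class of transition densities, for every value of $t-s$.

The earlier proofs use the hypothesis to remove one factor $q$ at a time from
the terms of the series. We treat it instead as a quadratic equation for $p$
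with a nonnegative defect, and we expand $p$ in terms of that defect. This idea
is borrowed from Carlen, Jauslin, Lieb and Loss \cite{CJLL}, who expanded the
solutions of the convolution inequality $f\ge f*f$ in a series with Catalan
coefficients. When $\beta>0$ our expansion is noncommutative. Its coefficients
have a monotonicity property, which allows us to propagate the hypothesis, with
varying parameters, along the perturbations by $\lambda q$, $0\le\lambda\le1$.

Section~\ref{sec:al} is devoted to the expansion and its coefficients. In
Section~\ref{sec:up} we obtain the central estimate, Theorem~\ref{th:ker}, which
does not require the Chapman-Kolmogorov equation. Theorem~\ref{th:gen} and
Theorem~\ref{th:gauss}(a) are deduced in Section~\ref{sec:sg}. The extremal
examples are constructed in Section~\ref{sec:ex}. Section~\ref{sec:fd} contains
a probabilistic interpretation and two open questions.

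\section{Algebra of finite perturbation series}\label{sec:al}

For $a>0$ and $b_1,\ldots,b_m\ge0$ we define positive numbers
$w_a(b_1,\ldots,b_m)$ by $w_a(b_1)=1/(2a+b_1)$ and, for $m\ge2$,
\begin{equation}\label{eq:w}
\Big(2a+\sum_{i=1}^mb_i\Big)w_a(b_1,\ldots,b_m)
=\sum_{k=1}^{m-1}w_a(b_1,\ldots,b_k)\,w_a(b_{k+1},\ldots,b_m)\,.
\end{equation}
By induction, $w_a(b_1,\ldots,b_m)$ is at most $w_a(0,\ldots,0)$, is unchanged
when the order of the $b_i$ is reversed, and equals
$a^{1-2m}w_1(b_1/a,\ldots,b_m/a)$.

\begin{lem}\label{lem:w}
For $m\ge2$,
$$
a^2w_a(b_1,\ldots,b_m)\le\min\{w_a(b_2,\ldots,b_m),\,w_a(b_1,\ldots,b_{m-1})\}\,.
$$
\end{lem}

\begin{proof}
By scaling and reversal it is enough to prove that
$w_1(b_1,\ldots,b_m)\le w_1(b_2,\ldots,b_m)$. For $u,v,b\ge0$ let
$$
k_b(u,v)=\int_{u\vee v}^\infty e^{u+v-(2+b)r}\,dr
=\frac{e^{u+v-(2+b)(u\vee v)}}{2+b}\,.
$$
We claim that, with $v_0=v_m=0$,
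\begin{equation}\label{eq:rep}
w_1(b_1,\ldots,b_m)=\int_{(0,\infty)^{m-1}}\prod_{i=1}^mk_{b_i}(v_{i-1},v_i)
\,dv_1\ldots dv_{m-1}\,.
\end{equation}
For $m=1$ this reads $w_1(b_1)=k_{b_1}(0,0)$, which is true. Let $m\ge2$.
Consider the part of the domain where $c=v_k$ is the least of
$v_1,\ldots,v_{m-1}$, and substitute $v_i=c+v_i'$ for $0<i<m$. We have
$$
k_b(u+c,v+c)=e^{-bc}k_b(u,v)\,,\qquad k_b(0,v+c)=e^{-(1+b)c}k_b(0,v)\,,
$$
and $k_b$ is symmetric. So the integrand becomes $\exp[-(2+\sum b_i)c]$ times
the product of the integrands for $(b_1,\ldots,b_k)$ and $(b_{k+1},\ldots,b_m)$.
Integrating and summing over $k$ we see that the right-hand side of
\eqref{eq:rep} satisfies \eqref{eq:w}. This proves the claim.

Let $\psi_m(u)=k_{b_m}(u,0)$ and
$\psi_i(u)=\int_0^\infty k_{b_i}(u,v)\psi_{i+1}(v)\,dv$ for $i<m$. Then
$\psi_i(0)=w_1(b_i,\ldots,b_m)$. We show by downward induction that
$\varphi_i(u)=\psi_i(u)/(1+u)$ is nonincreasing on $[0,\infty)$. This is clear
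for $i=m$. Since $\int_0^r(1+v)e^v\,dv=re^r$ and
$\int_u^\infty re^{-r}\,dr=(1+u)e^{-u}$, Tonelli's theorem gives
$$
\varphi_i(u)=\frac{\int_u^\infty re^{-r}\,e^{-b_ir}A(r)\,dr}{\int_u^\infty re^{-r}\,dr}\,,
\qquad\mbox{where}\quad
A(r)=\frac{\int_0^r(1+v)e^v\varphi_{i+1}(v)\,dv}{\int_0^r(1+v)e^v\,dv}\,.
$$
The averages of a nonincreasing function with respect to a fixed weight, taken
over $(0,r)$ or over $(u,\infty)$, are nonincreasing in $r$ or $u$. So if
$\varphi_{i+1}$ is nonincreasing, then so are $A$, $e^{-b_ir}A(r)$ and
$\varphi_i$.

In particular $\psi_2(v)\le(1+v)\psi_2(0)$. As $k_{b_1}(0,v)\le e^{-v}/2$, we get
$$
\psi_1(0)\le\psi_2(0)\int_0^\infty\tfrac12e^{-v}(1+v)\,dv=\psi_2(0)\,.\qedhere
$$
\end{proof}

We will use these numbers in the following setting, in which time takes finitely
many values. Let $(E,\mu)$ be a $\sigma$-finite measure space. Fix
$\nu:E\to\{0,1,\ldots,N\}$ and a bounded function $F:E\to\RR$ such that
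$F(\xi)\le F(\zeta)$ whenever $\nu(\xi)<\nu(\zeta)$. We call
$\nu(\zeta)-\nu(\xi)$ the \emph{gap} of the pair $(\xi,\zeta)$. Functions on
$E\times E$ are multiplied by composition,
$$
LM(\xi,\zeta)=\int_EL(\xi,\omega)M(\omega,\zeta)\,\mu(d\omega)\,,
$$
and powers are understood accordingly. Let $K:E\times E\to[0,\infty)$ vanish on
the pairs with nonpositive gap, and let $K^2\le CK$ for some constant $C$.

Denote by $\cA$ the set of real functions $L$ on $E\times E$ such that $|L|$ is
at most a constant multiple of $K$. It is an associative algebra in which all
integrals converge absolutely, and a product of more than $N$ elements is zero.
The value $LM(\xi,\zeta)$ depends only on the values of $L$ and $M$ at pairs
whose gap is smaller than that of $(\xi,\zeta)$. We put
$$
\delta(\xi,\zeta)=F(\zeta)-F(\xi)\,,\qquad
DL(\xi,\zeta)=\delta(\xi,\zeta)L(\xi,\zeta)\,.
$$
Then $D$ maps $\cA$ into itself, and $D(LM)=(DL)M+L(DM)$.

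In the next two lemmas $a,\gamma>0$, $L\in\cA$, and $R$ is the \emph{defect},
\begin{equation}\label{eq:R}
R=(2a+\gamma D)L-L^2\,.
\end{equation}

\begin{lem}\label{lem:exp}
We have $L=\sum_{m=1}^NL_m$, where
$$
L_m(\xi_0,\xi_m)=\int w_a(b_1,\ldots,b_m)\prod_{i=1}^mR(\xi_{i-1},\xi_i)\,
\mu(d\xi_1)\ldots\mu(d\xi_{m-1})\,.
$$
Here $b_i=\gamma\delta(\xi_{i-1},\xi_i)$, and the integral is taken over
$\nu(\xi_0)<\ldots<\nu(\xi_m)$.
\end{lem}

\begin{proof}
Each $L_m$ is in $\cA$, and $L_m=0$ for $m>N$. Since
$\sum b_i=\gamma\delta(\xi_0,\xi_m)$, the definition of $w_a$ yields
$$
(2a+\gamma D)L_1=R\,,\qquad(2a+\gamma D)L_m=\sum_{k=1}^{m-1}L_kL_{m-k}\,,\quad m\ge2\,.
$$
Thus both $M=\sum L_m$ and $M=L$ solve $(2a+\gamma D)M=R+M^2$. This equation has
at most one solution in $\cA$, by induction on the gap.
\end{proof}

\begin{lem}\label{lem:key}
Let $n\ge1$ and suppose that $R\ge0$ at all pairs with gap less than $n$. Then
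at each pair with gap $n$,
$$
RL+LR-2a^2L\ge-\frac{2a^2}{2a+\gamma\delta}\,R\,.
$$
\end{lem}

\begin{proof}
By Lemma~\ref{lem:exp}, $RL+LR-2a^2(L-L_1)$ is the sum over $m\ge2$ of the
integrals of $\prod_{i=1}^mR(\xi_{i-1},\xi_i)$ against the weights
$$
w_a(b_2,\ldots,b_m)+w_a(b_1,\ldots,b_{m-1})-2a^2w_a(b_1,\ldots,b_m)\,.
$$
The weights are nonnegative by Lemma~\ref{lem:w}. So is the product, because for
$m\ge2$ each pair $(\xi_{i-1},\xi_i)$ has gap less than $n$. Finally,
$L_1=R/(2a+\gamma\delta)$.
\end{proof}

\section{Upper estimate}\label{sec:up}

We keep the setting of Section~\ref{sec:al} and put
$K_\lambda=\sum_{n=1}^N\lambda^{n-1}K^n$. The following lemma says that our
hypothesis is stable under perturbation.

\begin{lem}\label{lem:flow}
Let $0<\alpha<1$ and $K^2\le(2\alpha+D)K$. Then for $0\le\lambda\le1$,
\begin{equation}\label{eq:flow}
K_\lambda^2\le\Big(\frac{2\alpha}{1-\lambda\alpha}
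+\frac{D}{(1-\lambda\alpha)^2}\Big)K_\lambda\,.
\end{equation}
Consequently,
\begin{equation}\label{eq:fin}
\sum_{n\ge1}K^n\le\frac1{(1-\alpha)^2}\exp\Big(\frac{\delta}{1-\alpha}\Big)K\,.
\end{equation}
\end{lem}

\begin{proof}
Let $L=K_\lambda$, $a=\alpha/(1-\lambda\alpha)$, $\gamma=(1-\lambda\alpha)^{-2}$,
and let $R$ be given by \eqref{eq:R}. At each pair of points these are smooth
functions of $\lambda\in[0,1]$. With a prime denoting $d/d\lambda$,
$$
L'=L^2\,,\qquad(L^2)'=2L^3\,,\qquad a'=a^2\,,\qquad\gamma'=2a\gamma\,.
$$
Therefore
\begin{align*}
R'&=2a^2L+2a\gamma DL+2aL^2+\gamma D(L^2)-2L^3\,,\\
RL+LR&=4aL^2+\gamma D(L^2)-2L^3\,,\\
2aR&=4a^2L+2a\gamma DL-2aL^2\,,
\end{align*}
and so
\begin{equation}\label{eq:ode}
R'=RL+LR-2a^2L+2aR\,.
\end{equation}
We prove by induction on the gap that $R\ge0$ for all $\lambda\in[0,1]$. At
pairs with nonpositive gap $R=0$. Suppose that the assertion holds for gaps less
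than $n$, and fix a pair with gap $n\ge1$. At this pair, \eqref{eq:ode} and
Lemma~\ref{lem:key} give the scalar differential inequality
$$
R'\ge\Big(2a-\frac{2a^2}{2a+\gamma\delta}\Big)R\,,\qquad0\le\lambda\le1\,.
$$
The coefficient is continuous in $\lambda$, and $R\ge0$ for $\lambda=0$ by
assumption. Hence $R\ge0$ on $[0,1]$. This proves \eqref{eq:flow}.

Since $K_\lambda'=K_\lambda^2$ and $K_0=K$, Gronwall's inequality now yields
$$
K_1\le K\exp\int_0^1\Big(\frac{2\alpha}{1-\lambda\alpha}
+\frac{\delta}{(1-\lambda\alpha)^2}\Big)d\lambda\,,
$$
which is \eqref{eq:fin}.
\end{proof}

We return to continuous time. Let $\kappa:(\RR\times X)^2\to[0,\infty)$ be a
\emph{forward kernel density}, that is, $\kappa(s,x,t,y)=0$ for $s\ge t$. Let
$\mu$ be a $\sigma$-finite measure on $\RR\times X$, for instance
$q(u,z)\,dudz$. We put $\kappa_0=\kappa$ and
$$
\kappa_n(s,x,t,y)=\int\kappa_{n-1}(s,x,u,z)\kappa(u,z,t,y)\,\mu(dudz)\,,\qquad n\ge1\,.
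$$
A finite function $Q\ge0$ is \emph{superadditive} if
$Q(u,r)+Q(r,v)\le Q(u,v)$ for $u<r<v$.

\begin{thm}\label{th:ker}
Let $s<t$ and $0\le\eta<2$, and let $Q$ be superadditive. Assume that
$$
\kappa_1(u,x,v,y)\le[\eta+Q(u,v)]\,\kappa(u,x,v,y)\,,\qquad s\le u<v\le t,\ x,y\in X\,.
$$
Then for all $x,y\in X$,
$$
\sum_{n=0}^\infty\kappa_n(s,x,t,y)\le
\frac1{(1-\eta/2)^2}\exp\Big(\frac{Q(s,t)}{1-\eta/2}\Big)\kappa(s,x,t,y)\,.
$$
\end{thm}

\begin{proof}
The bound is continuous in $\eta$, so we may assume that $\eta>0$. Let
$E=[s,t]\times X$ and $F(u,z)=Q(s,u)$, where $Q(s,s)=0$. By superadditivity,
$0\le Q(u,v)\le Q(s,v)-Q(s,u)$ for $s\le u<v\le t$. Thus $F$ is bounded and
nondecreasing in time, and $\kappa_1\le(\eta+\delta)\kappa$ on $E\times E$.

For $j\ge1$ let $N=2^j$, $\nu(u,z)=\lfloor N(u-s)/(t-s)\rfloor$, and
$$
K(\xi,\zeta)=\kappa(\xi,\zeta)\,{\bf1}_{\{\nu(\xi)<\nu(\zeta)\}}\,,\qquad\xi,\zeta\in E\,.
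$$
We have $K^2\le\kappa_1$, and $K^2$ vanishes at pairs with nonpositive gap.
Hence $K^2\le(\eta+D)K$, and \eqref{eq:fin} holds with $\alpha=\eta/2$. As
$j\to\infty$, $K$ increases pointwise to $\kappa$, because the partitions are
nested and $\kappa$ vanishes at equal times. By monotone convergence $K^{n+1}$
increases to $\kappa_n$. It remains to note that $\delta=Q(s,t)$ at the pair
$((s,x),(t,y))$.
\end{proof}

\section{Signed perturbations}\label{sec:sg}

Let $p$ be a transition density. For functions $U,W$ on $(\RR\times X)^2$ we
write $UqW$ for their composition with respect to $q(u,z)\,dudz$. We call $U$
\emph{dominated} if for each $h>0$ there is $c$ such that $|U|\le cp$ for
$t-s\le h$. If $\eta^*(|q|)<\infty$, then $p|q|p$ is dominated. So compositions
of dominated functions converge absolutely, are dominated, and are associative.

We first collect some facts about \emph{bounded} $q$. In this case the series
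$p^q=\sum_{n\ge0}(pq)^np$ converges absolutely, its terms being at most
$p\,[\|q\|_\infty(t-s)]^n/n!$ in modulus. We have $p^q=p+pqp^q=p+p^qqp$.
By \cite[Lemmas~2 and~8]{BHJ}, $p^q$ satisfies the Chapman-Kolmogorov equation,
and $(p^{q_1})^{q_2}=p^{q_1+q_2}$. For the constant $c=\|q\|_\infty$ we have
$p^{-c}=e^{-c(t-s)}p$, hence $p^q=(p^{-c})^{q+c}>0$ for $s<t$. Furthermore,
\begin{equation}\label{eq:res}
p^{q_2}-p^{q_1}=p^{q_1}(q_2-q_1)p^{q_2}\,,
\end{equation}
so $p^q$ is increasing in $q$.

For bounded $v\ge0$ and fixed $s<t$, $x$, $y$, let
$\varphi(\lambda)=p^{-\lambda v}/p$. Expanding
$p^{-(\lambda+\varepsilon)v}=(p^{-\lambda v})^{-\varepsilon v}$ in powers of
$\varepsilon$ we see that $\varphi$ is completely monotone, with $\varphi(0)=1$
and $\varphi'(0)=-S_v$. Bernstein's theorem and Jensen's inequality give
\begin{equation}\label{eq:low}
p^{-v}\ge p\exp(-S_v)\,.
\end{equation}
This is the log-convexity argument mentioned in \cite[Section~6]{BHJ}.

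\begin{proof}[Proof of Theorem~\ref{th:gen}]
Choose $\eta<2$ and $\beta$ with $S_{q_+}\le\eta+\beta(t-s)$, and let
$q_N=(-N)\vee(q\wedge N)$. By monotonicity, \eqref{eq:low} and
Theorem~\ref{th:ker}, each $p^{q_N}$ satisfies both bounds in \eqref{eq:two}.
So these functions are dominated, uniformly in $N$. By \eqref{eq:res}, for
$M\ge N$ and $t-s\le h$,
$$
|p^{q_M}-p^{q_N}|\le c(h)\;p\big(|q|{\bf1}_{\{|q|>N\}}\big)p\,,
$$
and the right-hand side tends to $0$ pointwise as $N\to\infty$. Let
$\tilde p=\lim p^{q_N}$. It satisfies \eqref{eq:two}, hence is comparable with
$p$ locally in time. By dominated convergence $\tilde p$ is a transition density,
and
\begin{equation}\label{eq:both}
\tilde p=p+pq\tilde p=p+\tilde pqp\,.
\end{equation}
If $U$ is another dominated solution of $U=p+pqU$, then by \eqref{eq:both},
$$
\tilde pqU=\tilde pqp+(\tilde pqp)qU=(\tilde p-p)+\tilde pqU-(U-p)\,,
$$
whence $U=\tilde p$.

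Finally, assume that $S_{q_+}\le\eta<2$ for $t-s\le h$. Theorem~\ref{th:ker}
with $Q=0$ gives $\tilde p\le(1-\eta/2)^{-2}p$ for $t-s\le h$, and
\eqref{eq:ceil} follows from the Chapman-Kolmogorov equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gauss}{\rm(a)}]
We apply Theorem~\ref{th:gen} to $p=g$. Since $q\ge0$, the function $\tilde p$
constructed above equals $\sum g_n$ by monotone convergence. Only \eqref{eq:fs}
remains. Let $\psi=\partial_t\phi+\Delta_y\phi$, so that
$\iint g(s,x,t,y)\psi(t,y)\,dydt=-\phi(s,x)$. We integrate the identity
$\tilde g=g+\tilde gqg$ against $\psi$. Fubini's theorem applies, because
$\tilde gqg$ is dominated and $\psi$ is bounded with compact support. The result
is $\iint\tilde g\psi=-\phi-\iint\tilde gq\phi$, as required.
\end{proof}

\section{Extremal examples}\label{sec:ex}

If $q$ depends only on the first three space coordinates, then the ratios
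$g_n/g$ are the same in $\Rd$ as in $\RR^3$. So we let $d=3$ and
$q(u,z)=V(z)\ge0$. We take $s=0$ and omit it from the notation.

Let $G(z)=1/(4\pi|z|)$ and $f_r(t)=r(4\pi t^3)^{-1/2}e^{-r^2/(4t)}$. The $f_r$
are the densities of the $1/2$-stable subordinator, so $f_r*f_{r'}=f_{r+r'}$.
Since $g(t,x,y)=G(y-x)f_{|y-x|}(t)$, we can carry out the time integrations in
\eqref{eq:gn}:
\begin{equation}\label{eq:gn3}
g_n(t,x,y)=\int\Gamma_t(x,z_1,\ldots,z_n,y)\prod_{i=1}^nV(z_i)\,dz_i\,,
\end{equation}
where
$$
\Gamma_t(z_0,\ldots,z_{n+1})=f_\sigma(t)\prod_{i=0}^nG(z_{i+1}-z_i)\,,
\qquad\sigma=\sum_{i=0}^n|z_{i+1}-z_i|\,.
$$
The choice $V=1$ shows that
\begin{equation}\label{eq:one}
\int\Gamma_t(x,z_1,\ldots,z_n,y)\,dz_1\ldots dz_n=\frac{t^n}{n!}\,g(t,x,y)\,.
\end{equation}
For $n=1$, \eqref{eq:gn3} becomes
\begin{equation}\label{eq:S}
S_V(t,x,y)=\int\big[G(z-x)+G(z-y)\big]\Phi(z)V(z)\,dz\,,
\end{equation}
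where $\Phi(z)=\exp\{-[(|z-x|+|z-y|)^2-|x-y|^2]/(4t)\}$. Note that $0<\Phi\le1$
and that the sets $\{\Phi>c\}$ are convex.

Our building block is a thin shell. For $a,\rho>0$ and $j\ge2$ let
$v=v_{a,\rho,j}$ be constant on $\{(1-1/j)\rho\le|z|\le\rho\}$, zero elsewhere,
and such that $\int v=4\pi a\rho$. By Newton's theorem,
$G*v(z)=\int v(z')[4\pi(|z|\vee|z'|)]^{-1}dz'$. Hence
\begin{equation}\label{eq:shell}
G*v(z)\le\min\Big\{\frac a{1-1/j},\ \frac{a\rho}{|z|}\Big\}\,,
\qquad\mbox{and}\qquad G*v(z)\ge a\quad\mbox{if }|z|\le\rho\,.
\end{equation}

We arrange the shells in a cloud with the critical scaling familiar from the
``crushed ice'' problem \cite{RT}. Fix $a>0$ and $\beta\ge0$. For large integers
$N$ let
$$
\beta_N=\beta+1/N\,,\qquad\rho_N=\frac{\beta_N}{4\pi aN^3}\,,\qquad
\Lambda_N=\{w\in N^{-1}\mathbb Z^3:|w|\le N^{1/8}\}\,,
$$
$$
V_N(z)=\sum_{w\in\Lambda_N}v_{a,\rho_N,N}(z-w)\,.
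$$
Each shell has mass $\beta_NN^{-3}$. We assume that $\rho_N<1/(4N)$, so that the
closed ball $B_w$ with center $w$ and radius $\rho_N$ lies inside the cube $C_w$
with center $w$ and side $1/N$.

\begin{lem}\label{lem:exup}
There are numbers $\varepsilon_N\to0$ such that
$S_{V_N}(t,x,y)\le2a+\varepsilon_N+\beta t$ for all $t>0$ and $x,y\in\RR^3$.
\end{lem}

\begin{proof}
Let $\ell=N^{1/8}$ and $\varepsilon=N^{-1/8}$. We use the inequality
$G\le G{\bf1}_{\{|z|<\varepsilon\}}+G_\varepsilon$, where
$G_\varepsilon=\min\{G,1/(4\pi\varepsilon)\}$.

At most one $w\in\Lambda_N$ satisfies $|w-x|<1/(2N)$. By \eqref{eq:shell}, its
shell contributes at most $a/(1-1/N)$ to $G*V_N(x)$. For any other $w$ we have
$|z-x|\le3|w-x|$ on $C_w$, so its shell contributes at most
$\beta_NN^{-3}G(w-x)\le3\beta_N\int_{C_w}G(z-x)\,dz$. Summing over the shells
which meet $\{|z-x|<\varepsilon\}$ we obtain
\begin{equation}\label{eq:near}
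\int_{|z-x|<\varepsilon}G(z-x)V_N(z)\,dz\le
\frac a{1-1/N}+\frac32\beta_N(\varepsilon+2/N)^2\,.
\end{equation}

Let $C$ be a convex set and $C'=C\cap\{|z|\le\ell+1\}$. If $B_w$ meets $C$, then
$C_w$ lies in the $2/N$-neighborhood of $C'$. By Steiner's formula and the
monotonicity of its coefficients, passing to this neighborhood increases the
volume of $C'$ by no more than it increases that of the ball
$\{|z|\le\ell+1\}$. Therefore
$$
\int_CV_N(z)\,dz\le\beta|C|+c\ell^3/N\,,
$$
where $c$ depends only on $\beta$. We apply this to the convex sets
$\{z:G_\varepsilon(z-x)>c_1,\ \Phi(z)>c_2\}$, and integrate over
$0<c_1<1/(4\pi\varepsilon)$ and $0<c_2<1$:
\begin{equation}\label{eq:far}
\int G_\varepsilon(z-x)\Phi(z)V_N(z)\,dz\le
\beta\int G(z-x)\Phi(z)\,dz+cN^{-1/2}\,.
\end{equation}
The bounds \eqref{eq:near} and \eqref{eq:far} also hold with $G(z-y)$ and
$G_\varepsilon(z-y)$. Adding the four of them and using \eqref{eq:S}, we get
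$S_{V_N}\le2a+\varepsilon_N+\beta S_1$. Finally, $S_1=t$.
\end{proof}

\begin{lem}\label{lem:exlow}
Let $x=0$, $y=(1,0,0)$, $t>0$ and $n\ge0$. For $V=V_N$,
\begin{equation}\label{eq:lag}
\liminf_{N\to\infty}\frac{g_n(t,x,y)}{g(t,x,y)}\ge
\sum_{k=0}^n\binom{n+1}{k+1}a^{n-k}\frac{(\beta t)^k}{k!}\,.
\end{equation}
\end{lem}

\begin{proof}
In \eqref{eq:gn3} each of the points $z_0=x,z_1,\ldots,z_n,z_{n+1}=y$ lies in
one of the disjoint balls $B_w$. Cut this sequence into maximal runs of
consecutive points lying in the same ball. Suppose that there are $k+2$ runs,
where $0\le k\le n$. Their lengths can be chosen in $\binom{n+1}{k+1}$ ways.
Their balls have centers $w_0=x,w_1,\ldots,w_k,w_{k+1}=y$, where
$w_j\ne w_{j+1}$. Different choices of the lengths and centers give disjoint
parts of the domain of integration.

Fix such a part. There are $k+1$ \emph{long} steps $z_{i+1}-z_i$, which join
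different balls, and $n-k$ \emph{short} steps inside the balls. A long step
differs from the corresponding $w_{j+1}-w_j$ by at most $2\rho_N=O(N^{-3})$,
while $|w_{j+1}-w_j|\ge1/N$. Also, $\sigma$ differs by $O(N^{-3})$ from
$\sum|w_{j+1}-w_j|$, which lies between $1$ and $2(n+1)N^{1/8}$. Hence,
uniformly in the centers,
$$
\Gamma_t(x,z_1,\ldots,z_n,y)\ge(1-o(1))\,\Gamma_t(x,w_1,\ldots,w_k,y)
\prod_{\rm short}G(z_{i+1}-z_i)\,.
$$
We integrate against $\prod V_N(z_i)\,dz_i$, removing the points of each run one
at a time from a free end. By \eqref{eq:shell}, each short step yields a factor
at least $a$. The last remaining point of each of the $k$ middle runs yields the
mass $\beta_NN^{-3}$. So this part contributes at least
$$
(1-o(1))\,a^{n-k}\beta^k\,N^{-3k}\,\Gamma_t(x,w_1,\ldots,w_k,y)\,.
$$
The sum of $N^{-3k}\Gamma_t(x,w_1,\ldots,w_k,y)$ over the admissible centers is
the integral of a step function on $(\RR^3)^k$. As $N\to\infty$, these step
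functions converge almost everywhere to $\Gamma_t(x,\cdot,y)$. Fatou's lemma and
\eqref{eq:one} give \eqref{eq:lag}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gauss}{\rm(b)}]
For $\eta=0$ the constant $q=\beta$ gives equality in \eqref{eq:main}. Let
$0<\eta<2$ and $a=\eta/2$. By Lemma~\ref{lem:exup}, where we may take
$\varepsilon_N\ge0$, the bounded function $q=\eta V_N/(\eta+\varepsilon_N)$
satisfies \eqref{con:g}. The factor in front of $V_N$ tends to $1$, so
\eqref{eq:lag} is valid for these functions too. By Fatou's lemma,
\begin{align*}
\liminf_{N\to\infty}\frac{\tilde g(t,x,y)}{g(t,x,y)}
&\ge\sum_{k=0}^\infty\frac{(\beta t)^k}{k!}\sum_{n=k}^\infty\binom{n+1}{k+1}a^{n-k}\\
&=\sum_{k=0}^\infty\frac{(\beta t)^k}{k!\,(1-a)^{k+2}}
=\frac1{(1-a)^2}\exp\Big(\frac{\beta t}{1-a}\Big)\,.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gauss}{\rm(c)}]
For $j\ge2$ let $a_j=(1-1/j)^2$ and $x_j=(4^j,0,0)$, and put
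$$
V(z)=\sum_{j\ge2}v_{a_j,4^{-j},j}(z-x_j)\,.
$$
If $x_j$ is a center nearest to $z$, then $|z-x_i|\ge\frac38\,4^j$ for $i\ne j$.
By \eqref{eq:shell},
$$
G*V(z)\le1-\frac1j+\frac83\,4^{-j}\sum_{i\ge2}4^{-i}\le1\,.
$$
Thus $g_1\le2g$ by \eqref{eq:S}. On the other hand, if $z_0=z_{n+1}=x$, then
$$
\frac{\Gamma_t(z_0,\ldots,z_{n+1})}{g(t,x,x)}
=e^{-\sigma^2/(4t)}\sum_{i=0}^n\ \prod_{l\ne i}G(z_{l+1}-z_l)\,.
$$
Take $x=x_j$ and keep only the $j$-th shell in \eqref{eq:gn3}. Then
$\sigma\le2(n+1)4^{-j}$. By \eqref{eq:shell}, each of the $n+1$ products
integrates to at least $a_j^n$. Hence
$\liminf_jg_n(t,x_j,x_j)/g(t,x_j,x_j)\ge n+1$ for every $n$, and the sum of
these ratios tends to infinity.
\end{proof}

Every nonnegative solution of \eqref{eq:df} with $q\ge0$ majorizes the
perturbation series. So the last example shows that Theorem~\ref{th:gen} is
false for $\eta^*(q_+)=2$.

We finish the section by checking that \eqref{eq:ceil} is optimal. Let
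$0<\eta<2$, $h,T>0$ and $n=\lceil T/h\rceil$. By Theorem~\ref{th:gauss}(b) there
are $\eta'<\eta$, a bounded $V\ge0$ with $S_V\le\eta'$, and $x,y\in\RR^3$ for
which $\tilde g(1,x,y)/g(1,x,y)$ is as close to $(1-\eta/2)^{-2}$ as we wish.
Choose nondegenerate intervals $I_1,\ldots,I_n\subset[0,T]$ at mutual distances
greater than $h$. For small $\varepsilon>0$ let $\theta_k$ be a strictly
increasing piecewise linear function with slope $\varepsilon$ outside $I_k$ and
with $\theta_k(T)-\theta_k(0)=1$. On $X=(\RR^3)^n$ consider
$$
p(s,{\bf x},t,{\bf y})=\prod_{k=1}^ng\big(\theta_k(t)-\theta_k(s),x_k,y_k\big)\,,
\qquad q(u,{\bf z})=\sum_{k=1}^n\theta_k'(u)V(z_k)\,.
$$
Then $S_q=\sum_kS_V(\theta_k(t)-\theta_k(s),x_k,y_k)$. An interval of length at
most $h$ meets at most one $I_k$. Hence
$S_q\le\eta'+n\varepsilon h\|V\|_\infty\le\eta$ for $t-s\le h$, if $\varepsilon$
is small. By the Feynman-Kac formula and the independence of the coordinates,
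the ratio $\tilde p/p$ at $(0,(x,\ldots,x),T,(y,\ldots,y))$ equals
$[\tilde g(1,x,y)/g(1,x,y)]^n$.

\section{Further discussion}\label{sec:fd}

Let $A$ be the integral of $q$ along the Brownian bridge from $(s,x)$ to
$(t,y)$. Then $g_1/g=\mathbb EA$ and $\tilde g/g=\mathbb Ee^A$, see
\cite[Section~6]{BHJ}. For $\eta>0$ the right-hand side of \eqref{eq:main}
equals $\mathbb Ee^Y$, where $Y$ is a sum of $2+\Pi$ independent exponential
variables with mean $\eta/2$, and $\Pi$ is an independent Poisson variable with
mean $2\beta(t-s)/\eta$. The cloud of Section~\ref{sec:ex} suggests how to read
this. The bridge collects an exponential amount in each shell that it visits.
It meets a Poisson number of shells on the way, and \emph{both} of its endpoints
may be placed in shells. The hypothesis must allow for both endpoints, so a
single shell can only use half of $\eta$. In Khasminskii's lemma \cite{CZ} one
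endpoint is prescribed, and the threshold is $1$.

It is essential in Theorem~\ref{th:ker} that $\kappa$ vanishes at equal times.
In \cite[Example~4.5]{BHJ2} a Dirac measure in time is allowed to act repeatedly
at the same instant. This produces the factor $1/(1-\eta)$ and an explosion at
$\eta=1$, and it was cited in \cite{BJS} as evidence that \eqref{eq:old} is
tight. By Theorem~\ref{th:ker}, perturbations by functions never behave in this
way.

For $Q=0$ and any $\eta>0$ we can also give the optimal bound for each term of
the series. Let $a=\eta/2$ and $F=0$. Lemma~\ref{lem:exp} then says that
$K=c(R)$, where $R=2aK-K^2\ge0$ is nilpotent and $c(r)=a-\sqrt{a^2-r}$ is a
power series with nonnegative coefficients, as in \cite{CJLL}. Since
$c'=1/(2(a-c))$,
$$
\big[(n+1)a^nc-c^{n+1}\big]'=\frac{n+1}2\sum_{j=0}^{n-1}a^{n-1-j}c^j\,.
$$
So $(n+1)a^nc-c^{n+1}$ has nonnegative coefficients, and
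$K^{n+1}\le(n+1)a^nK$. Passing to the limit as in the proof of
Theorem~\ref{th:ker}, we conclude that $\kappa_1\le\eta\kappa$ implies
$$
\kappa_n\le(n+1)(\eta/2)^n\kappa\,,\qquad n\ge0\,.
$$
By Lemmas~\ref{lem:exup} and~\ref{lem:exlow} these constants cannot be lowered.

Two questions are left open. First, for $Q\ne0$ we do not know whether each
ratio $\kappa_n/\kappa$ is bounded by the right-hand side of \eqref{eq:lag},
with $a=\eta/2$ and $Q(s,t)$ in place of $\beta t$. Theorem~\ref{th:ker} gives
this after summation over $n$. Second, we have not decided whether
\eqref{eq:main} is optimal for the Gaussian kernel in dimensions $1$ and $2$.

\end{document}
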